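\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A sharp filtered pairing theorem for immersed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

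\begin{abstract}
Kotelskiy's pairing theorem recovers the Floer complex of two admissible unobstructed curves in the pillowcase, over $\F_2$, from modules that record how the curves cross a system of arcs. We prove a pairing theorem that also keeps track of the areas of discs. It holds over the integral Novikov ring, for immersed curves with local systems and bounding cochains on any compact oriented surface with boundary. Fishtails and immersed annuli are allowed. The natural map from the Floer complex to the algebraic pairing has a homotopy inverse up to multiplication by $T^\kappa$, where $\kappa$ is the largest area of a domain cut out by the arcs. This constant does not depend on the curves, and it is optimal for every system of arcs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The pillowcase is the traceless $SU(2)$ character variety of the four-punctured sphere. Let $\ov P$ be the complement of small neighborhoods of its four corners. Hedden, Herald and Kirk \cite{HHK14,HHK18} cut a knot along a Conway sphere and obtain two immersed curves in $\ov P$. The Floer homology of these curves is meant to be the symplectic counterpart of singular instanton homology.

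Kotelskiy \cite{Kot19} made this Floer homology algebraic. He cuts $\ov P$ along six arcs into four discs, called big domains, and encodes the way a curve $L$ runs through them in a module $M(L)$. His main theorem is a homotopy equivalence over $\F_2$,
\begin{equation}\label{eq:kot}
CF(L_0,L_1)\simeq M(L_1)\boxtimes \ov{bar}_r\boxtimes\ov{M(L_0)},
\end{equation}
where $\ov{bar}_r$ is an explicit bimodule with 24 generators. The curves must be unobstructed, which excludes fishtails and null-homotopic circles. The pair must be admissible, which excludes immersed annuli.

For unobstructed curves, the dictionary between curves and modules is now available on all surfaces with boundary, with local systems and over any field \cite{HKK17,OPS18,KWZ19}. For the punctured torus see \cite{HRW24}, and see \cite{CG25} for compositions of morphisms. The analogue in higher dimensions is generation by cocores \cite{CDGG24,GPS24}. It is known for exact immersed Lagrangians \cite{JKL26}, and there is a split-generation theorem for non-exact Lagrangians in cotangent bundles \cite{AI21}.

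\subsection{Bounding cochains and areas}
There are two reasons to ask for more than \eqref{eq:kot}.

The first is that tangles do not give bare unobstructed curves. To recover instanton homology, one expects to equip the curves with bounding cochains, and these cannot always be zero \cite{CHKK22,Smi24}. Curves with bounding cochains are also used in knot Floer homology \cite{Han23}. Mamaev \cite{Mam26} builds a Fukaya category of exact curves of this kind and embeds the category of arcs into it.

The second is that \eqref{eq:kot} forgets areas. If a disc $u$ is weighted by $T^{\mathrm{area}(u)}$, then Floer homology becomes a module over the Novikov ring. Its torsion, the barcode, is lost when $T$ is inverted or set to $1$. Ambrosioni, Biran and Cornea \cite{ABC26} and Guillermou, Viterbo and Zhang \cite{GVZ26} prove generation theorems that retain such information. They show that exact Lagrangians in a cotangent disc bundle can be approximated, to any given accuracy, by iterated cones of finitely many fibers. Among surfaces with boundary this covers the annulus; \cite{ABC26} also has results for the sphere and the torus. These are the closest earlier results to ours. We determine the exact accuracy of the pairing theorem for every parameterization of every surface with boundary.

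\subsection{Main result}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary and an area form. Fix a parameterization, that is, a system of arcs and boundary basepoints which cuts $\Sigma$ into discs $B$ with one basepoint each. Write $|B|$ for the area of $B$ and put
\[
\kappa=\max_B|B|.
\]
Let $R$ be a complete commutative algebra over the Novikov ring $\Lambda_0$. A \emph{brane} is an immersed curve with a local system and a weak bounding cochain over $R$ (Definition~\ref{def:brane}). The curve need not be connected, exact, or unobstructed in the sense above. We associate to it a module $M(L)$. The algebraic pairing $\Mor(M(L_0),M(L_1))$ is a complex of finite rank, and is the right-hand side of \eqref{eq:kot} with signs and areas inserted.

\begin{theorem}\label{thm:main}
Let $(L_0,L_1)$ be a transverse pair of branes of the same curvature.
\begin{enumerate}[label=\textup{(\arabic*)}]
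\item Counting triangles defines a chain map
\[
\Phi\colon CF(L_0,L_1)\longrightarrow \Mor(M(L_0),M(L_1)),
\]
which is the linear term of an $A_\infty$ functor on transverse sequences of branes.
\item The cone of $\Phi$ is homotopy equivalent to a direct sum of complexes, one for each big domain $B$, and multiplication by $T^{|B|}$ is null-homotopic on the summand of $B$. In particular there is a chain map $\Psi$ in the opposite direction with
\[
\Psi\Phi\simeq T^{\kappa}\cdot\mathrm{id},\qquad \Phi\Psi\simeq T^{\kappa}\cdot\mathrm{id}.
\]
\item The constant $\kappa$ is optimal. For every $\kappa'<\kappa$ there is a pair of embedded curves over $\Lambda_0$ for which no two chain maps between these complexes have both compositions homotopic to $T^{\kappa'}$. If there are at least two big domains, as in Kotelskiy's parameterization, the curves can be taken to be disjoint arcs.
\end{enumerate}
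\end{theorem}

Thus $\Phi$ becomes a homotopy equivalence once $T$ is inverted, with no condition on annuli. Before $T$ is inverted, the modules determine the length of every bar of Floer homology to within $\kappa$, however complicated the curves are (Corollary~\ref{cor:bars}). With $N$ arcs, the best possible value of $\kappa$ is $|\Sigma|/(N+\chi(\Sigma))$. We also determine which modules of curvature zero come from branes (Proposition~\ref{prop:real}), and we recover \eqref{eq:kot}, over $\Z$, by setting $T=1$ (Corollary~\ref{cor:kot}).

The ring $R$ may have $T$-torsion, so the theorem also applies to curves that have no bounding cochain over $\Lambda_0$; see Example~\ref{ex:branes}. As in \cite{Kot19}, discs do not cross the corners of the pillowcase. We do not treat closed surfaces.

\subsection{The underlying structures}
The proof in \cite{Kot19} isotopes the curves into a standard position, which changes areas. We leave the curves in place and sweep each big domain by vertical lines. Each line gives a complex for each curve, and we identify $CF(L_0,L_1)$ with the space of compatible families of maps between these complexes. Passing a double point or a vertical tangency costs nothing. Passing a strip of area $\alpha$ costs $T^\alpha$. The costs add up to $T^{|B|}$.

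Cutting polygons along vertical lines is the method of Sivek's bordered Chekanov--Eliashberg algebra \cite{Siv11}, and the passage from polygon counts to families of complexes is the idea of \cite{NRSSZ20}. In our setting there is no action filtration, and the complex on a line counts polygons on both of its sides. Estimating the torsion of a morphism complex by areas goes back to Tamarkin \cite{Tam18}. None of these results is used in the proofs.

\begin{conventions}
We put $\Lambda_0=\{\sum n_iT^{\alpha_i}: n_i\in\Z,\ 0\le\alpha_i\to\infty\}$, and write $\Lambda_0^{\kk}$ for the same ring with coefficients in a field $\kk$. Completeness of $R$ means $R=\varprojlim R/T^\alpha R$. Complexes are $\Z/2$-graded. We say that $t\in R$ \emph{kills} a complex if $t\cdot\mathrm{id}$ is null-homotopic. The entry of a block matrix $g$ from position $r$ to position $s$ is written $g_{r\to s}$. To compare our conventions with those of \cite{Kot19}, reverse the orientation of $\Sigma$.
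\end{conventions}

\section{Immersed curves on a surface: setup}

\subsection{Parameterization}
A \emph{parameterization} of $\Sigma$ consists of a non-empty finite set of disjoint properly embedded arcs and a set of basepoints on $\partial\Sigma$. Cutting along the arcs must give discs with exactly one basepoint each. These discs are the \emph{big domains}.

For a big domain $B$, let $z_B$ be the interval of $\partial B$ between two arcs which contains the basepoint. Let $e_B$ be the rest of $\partial B$, with the boundary orientation. It consists of copies of arcs, the \emph{sides} of $B$, separated by chords in $\partial\Sigma$. We draw $e_B$ pointing upward, with $B$ on its left.

\subsection{Curves}
A \emph{curve} $L$ is an immersion of a compact oriented $1$-manifold, with a local system $E$ of finitely generated free $R$-modules on its domain. It meets $\partial\Sigma$ only at its endpoints, which are distinct and lie in the intervals $z_B$. It is transverse to $\partial \Sigma$ and to the arcs. Its only multiple points are transverse double points away from the arcs.

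A \emph{corner} $x=(1\to2)$ is an ordering of the two branches at a double point, and $\bar x=(2\to1)$ is the opposite corner. We set $|x|=1$ if the velocities of the branches $1,2$ form a positive basis, and $|x|=0$ otherwise. A \emph{cochain} $b$ assigns to each corner a map $b_x\in\Hom(E_1,E_2)$, with $b_x=0$ or $b_{\bar x}=0$ at each double point.

\subsection{Polygons}
A \emph{polygon} is an orientation-preserving immersion of a disc with convex corners, up to reparameterization. We traverse its boundary counterclockwise. Apart from the base introduced below, each side follows $L$ without switching branches. At an \emph{input} of type $x=(1\to2)$ the boundary arrives along branch $1$ and leaves along branch $2$. At an \emph{output} of type $x$ it arrives along $2$ and leaves along $1$. Since the boundary turns left at each corner, we have the following rule.
\begin{equation}\label{eq:parity}
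\parbox{0.8\textwidth}{The boundary switches between running with $L$ and running against $L$ exactly at even inputs and odd outputs.}
\end{equation}

Given a starting point on the boundary, the \emph{weight} of a polygon is $\pm T^{\mathrm{area}}$ times the composition of the parallel transports along its sides and the maps $b_x$ at its inputs. The sign has a factor $-1$ for each input or output of odd type at which the boundary arrives against the orientation of $L$; compare \cite{Sei08,Abo08}. We use three sums of weights, each allowing any number of inputs.
\begin{itemize}
\item $\mu_x(b)\in\Hom(E_1,E_2)$ counts polygons with one output, of type $x$, starting from the output.
\item $W_p(b)\in\End(E_p)$ counts polygons with no output and a marked starting point at $p$. Here $p\in L$ is not a double point.
\item Let $\ell$ be a properly embedded arc transverse to $L$, or one of the paths $e_B$, and let $p,q\in L\cap \ell$. Then $n_\ell(p,q)\in\Hom(E_p,E_q)$ counts polygons with no output whose boundary goes from $p$ to $q$ along $L$ and returns along $\ell$. This last side is the \emph{base}. The corners of $e_B$ itself are regarded as smooth.
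\end{itemize}
These sums converge. Indeed, cut $\Sigma$ along $L$, $\ell$ and further arcs into finitely many discs. Every polygon is glued from copies of these discs, so only finitely many polygons have area below a given bound.

\begin{definition}\label{def:brane}
A \emph{brane of curvature} $w\in R$ is a curve with a cochain $b$, supported on odd corners, such that $\mu_x(b)=0$ for all corners $x$ and $W_p(b)=w\cdot\mathrm{id}$ for all $p$.
\end{definition}

This is the combinatorial form of the weak Maurer--Cartan equation of immersed Floer theory; compare \cite{AJ10}.

\begin{example}\label{ex:branes}
With $b=0$, the following are branes: an unobstructed curve ($w=0$); the boundary of an embedded disc of area $\alpha$, with trivial local system ($w=T^\alpha$); a figure eight in a disc, with lobes of equal area and monodromy $-1$ ($w=0$). Moreover \emph{every} curve is a brane over $\Lambda_0/T^\hbar$, where $\hbar$ is the least area of a polygon with at most one corner. Theorem~\ref{thm:main} has content over this ring as soon as $\kappa<\hbar$.
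\end{example}

\section{Geometric pairing}

A sequence of branes $L_0,\dots,L_n$ is \emph{transverse} if their union is a curve, and along each $z_B$ we meet first the endpoints of $L_n$, then those of $L_{n-1}$, and so on. The second condition is the usual convention on the direction of wrapping.

Put
\[
CF(L_0,L_1)=\bigoplus_{x\in L_0\cap L_1}\Hom(E^0_x,E^1_x),
\]
where $x$ is regarded as a corner from $L_0$ to $L_1$ and has degree $|x|$. Homogeneous elements $c_i\in CF(L_{i-1},L_i)$ define a cochain
\begin{equation}\label{eq:total}
b=b_0+\dots+b_n+c_1+\dots+c_n\quad\text{on}\quad L=L_0\cup\dots\cup L_n .
\end{equation}
Let $\mu^n(c_n,\dots,c_1)$ be the component of $(\mu_x(b))_x$ in $CF(L_0,L_n)$. It is multilinear. By \eqref{eq:parity} it has degree $\tau_n$, where
\[
\tau_j=\sum_{i\le j}(|c_i|+1).
\]
The Floer differential is $\mu^1$. The relation $\mu^1\mu^1=0$ and the other $A_\infty$ relations are part of Proposition~\ref{prop:functor}.

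\section{Algebraic pairing}

Suppose that each oriented arc $a$ of the parameterization carries a finitely generated free $\Z/2$-graded $R$-module $V_a$, and that reversing $a$ keeps the module and shifts its grading. Let $V_B$ be the sum of the $V_a$ over the sides of $B$. For two such collections, let $\Mor(V^0,V^1)$ consist of the tuples of maps $f_B\colon V_B^0\to V_B^1$ such that
\begin{itemize}
\item $f_B$ has no component from a side to a higher side;
\item for each arc, the diagonal blocks at its two copies are equal.
\end{itemize}
Such tuples can be composed.

\begin{definition}
A \emph{module of curvature} $w$ is a collection $V$ with an odd element $\delta\in\Mor(V,V)$ satisfying $\delta^2=w$. The \emph{algebraic pairing} of two modules of the same curvature is $\Mor(V^0,V^1)$, with the differential
\[
Df=\delta^1f-(-1)^{|f|}f\delta^0,
\]
where $\delta^0$ and $\delta^1$ are the structure maps of $V^0$ and $V^1$.
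\end{definition}

\begin{remark}
The pairing has one summand for each arc, and one for each path that descends along some $e_B$ from one side to another. The big domains of \cite{Kot19} have $6,2,2,2$ sides, which gives $6+15+1+1+1=24$ summands. These are the generators of $\ov{bar}_r$. The block of $\delta_B$ between two sides is the $A_\infty$ action of the sequence of chords that separates them. These are the only actions that enter the box tensor product in \eqref{eq:kot}, and its differential applies one of them at one end of a path \cite[Section 7]{Kot19}. So that differential is $D$.
\end{remark}

\section{From curves to modules}

\subsection{Definition of $M(L)$}
Let $L$ be a curve with any cochain $b$. Let $\ell$ be an oriented arc or one of the paths $e_B$, drawn pointing upward. Put $V_\ell=\bigoplus_{p\in L\cap\ell}E_p$. Let $\sigma_p=1$ if $L$ crosses $\ell$ from left to right at $p$, and $\sigma_p=-1$ otherwise. The diagonal operator $\sigma$ defines the grading of $V_\ell$. Define a matrix $\delta_\ell$ with zero diagonal by
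\[
(\delta_\ell)_{p\to q}=\sigma_{\min(p,q)}\,n_\ell(p,q).
\]
Its \emph{ascending} entries ($p<q$) count polygons that leave their base to the right. Its \emph{descending} entries count those that leave it to the left. Reversing $\ell$ replaces $\sigma$ by $-\sigma$, and $\delta_\ell$ by $-\sigma\delta_\ell\sigma$.

Let $\tau$ be a $\Z/2$-valued function on the components of $L$. Call $b$ \emph{$\tau$-odd} if $|x|+\tau(1)+\tau(2)=1$ whenever $b_x\ne0$. In that case \eqref{eq:parity} shows that $\delta_\ell$ anticommutes with $\pi=(-1)^\tau\sigma$, because the boundary of a polygon leaves $\ell$ and returns to it on the same side.

For a brane we can take $\tau=0$. Then $\delta_\ell$ is odd and does not depend on the orientation of $\ell$. We define $M(L)$ to consist of the spaces $V_a$ and the maps $\delta_B=\delta_{e_B}$. A polygon can leave $e_B$ to the right only if its base lies in one side, so $\delta\in\Mor(V,V)$. The rest of this section shows that $\delta^2=w$ and constructs the functor.

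\subsection{Slices}
Return to an arbitrary cochain. At each double point, \emph{designate} a corner $x=(1\to2)$ with $b_{\bar x}=0$. Identify each big domain $B$ with a rectangle, preserving orientation, so that $e_B$ is the right edge and the endpoints of $L$ are on the left edge. After rotating small discs, branch $1$ has positive slope and branch $2$ has negative slope at every double point. Inputs of type $x$ then occupy the left or the right quadrant, and $x$ is odd exactly when $\sigma_1\neq\sigma_2$.

After perturbing the identification, we can choose vertical lines $\ell_0,\dots,\ell_m$, with $m$ odd, $\ell_0$ the left edge and $\ell_m=e_B$, which cut $B$ into \emph{slices} $S_1,\dots,S_m$ of the following kinds. The odd-numbered slices are \emph{plain}: they contain only disjoint strands running from one line to the other. Each even-numbered slice contains exactly one double point or one nondegenerate vertical tangency.

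We now redistribute area. The curve cuts each even-numbered slice into regions, and we move the area of each such region into an adjoining region of a plain slice. The components of $B\setminus L$ keep their areas. Hence the area of a polygon changes by an amount depending only on its base, and does not change if the polygon has no base or has its base on some $e_B$. So $\mu_x$, $W_p$ and $\delta_{e_B}$ are unchanged. We use the new areas from now on.

Within a slice we identify the fibers of $E$ along each strand. The descending entries on the left line and the ascending entries on the right line are \emph{incoming} for the slice. The other off-diagonal entries on these two lines are \emph{outgoing}.

\subsection{The slice equations}
Consider the following equations on a family of matrices with zero diagonal, one for each line. In (E2) and (E3), $\delta$ and $\delta'$ are the matrices on the left and the right line of a slice.
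\begin{enumerate}[label=(E\arabic*),start=0]
\item On $\ell_0$ the descending entries vanish.
\item On $e_B$ the ascending entries between different sides vanish. The diagonal blocks $\delta,\bar\delta$ at the two copies of an arc satisfy $\bar\delta=-\sigma\delta\sigma$.
\item In a plain slice, let $y_r$ be the area below the strand $r$. For $r\le s$,
\[
\delta_{r\to s}=T^{y_s-y_r}\delta'_{r\to s},\qquad \delta'_{s\to r}=T^{y_s-y_r}\delta_{s\to r}.
\]
\item At a double point, $\delta_{r\to s}=\delta'_{r\to s}$ for $(r,s)\ne(2,1)$, and $\delta_{1\to2}=\eta_xb_x$, where $\eta_x=\sigma_1^{|x|+1}$.
\item At a tangency, one line $\ell^+$ has two more points than the other line $\ell^-$. Name them $p,q$ so that the boundary of the small bigon between them goes from $q$ to $p$ along $L$. Each other strand passes the bigon either on the $p$-side or on the $q$-side. Put $\lambda=\sigma_{\min(p,q)}$, and let $h\in\End(V^+)$ have the single non-zero entry $h_{p\to q}=\lambda$. Then:
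\begin{enumerate}[label=(\alph*)]
\item $\delta^+_{q\to p}=\lambda$;
\item both $\delta^+$ and $(\delta^+)^2$ have zero entries $q\to r$ for $r$ on the $p$-side, and zero entries $s\to p$ for $s$ on the $q$-side;
\item $\delta^-=\pr\,(\delta^+-\delta^+h\delta^+)|_{V^-}$, where $\pr\colon V^+=V^-\oplus E_p\oplus E_q\to V^-$ is the projection.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{lem:slices}
In each slice, the equations amount to formulas for the outgoing entries as polynomials in the incoming entries and $b_x$. The family $(\delta_\ell)$ is the unique solution of \textup{(E0)--(E4)}. Moreover $W_p=(\delta_\ell^2)_{p\to p}$ for $p\in L\cap\ell$, and at each double point
\begin{equation}\label{eq:mu}
\mu_{\bar x}=\pm(\delta_{2\to1}-\delta'_{2\to1}),\qquad \eta_x\mu_x=(\delta^2\sigma)_{1\to2}.
\end{equation}
\end{lemma}

\begin{proof}
Equations (E0) and (E1) follow from the definitions. Take a polygon counted by an outgoing entry of a slice $S$. The preimages of the lines are disjoint intervals, since a circle cannot be immersed in a line. Cut along them and consider the piece that contains the base. It lies over $S$. Each of its other vertical sides is the base of a polygon counted by an incoming entry of $S$. Conversely, any such polygons can be glued to these sides. So it is enough to list the possible pieces.

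Take a vertical segment across $S$, through the double point or the tangency if there is one. A piece is a neighborhood of one component of the preimage of this segment. That component is a point or an interval, and it maps injectively. Hence a piece is one of the following:
\begin{itemize}
\item the band between two strands that traverse $S$ without crossing;
\item the small triangle to the left or to the right of a double point;
\item the small bigon at a tangency;
\item the band between two strands on opposite sides of the small bigon, with the bigon removed.
\end{itemize}
The bands give (E2) and the first part of (E3). If $x$ is even, each triangle contributes $\sigma_1b_x$. If $x$ is odd, the sign of the corner cancels the sign of the base, and each triangle contributes $b_x$. This proves (E3).

Consider a tangency with $\ell^+$ on the right, so that $p<q$ and $\lambda=\sigma_p=-\sigma_q$. Let $r$ range over the strands below the bigon and $s$ over those above it. The list of pieces gives
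\begin{gather*}
n^+(q,p)=1,\qquad n^+(q,r)=0,\qquad n^+(s,p)=0,\\
n^+(p,r)=\sum_s n^-(s,r)\,n^+(q,s),\qquad n^+(s,q)=\sum_r n^+(r,p)\,n^-(s,r),\\
n^-(r,s)=n^+(r,s)+n^+(q,s)\,n^+(r,p),
\end{gather*}
and $n^+=n^-$ on all other ordered pairs of traversing strands. These formulas express the outgoing entries through the incoming ones. With signs inserted, the second row reads
\[
\lambda\delta^+_{p\to r}+\sum_s\delta^+_{s\to r}\delta^+_{q\to s}=0,\qquad
\lambda\delta^+_{s\to q}+\sum_r\delta^+_{r\to p}\delta^+_{s\to r}=0 .
\]
Given the first row, this is the condition on $(\delta^+)^2$ in (b). The remaining formulas are (c). So the formulas are equivalent to (E4). A tangency with $\ell^+$ on the left is reduced to this case by a half-turn, since the substitution $\delta\mapsto-\sigma\delta\sigma$ preserves the form of (E4).

Suppose two solutions agree modulo $T^\alpha$. By (E2), their outgoing entries at plain slices agree modulo $T^{\alpha+\gamma}$, where $\gamma>0$ is the least area of a region in a plain slice. The other equations express all remaining entries as polynomials in these, because every second slice, including the first and the last, is plain. So the solutions agree modulo $T^{\alpha+\gamma}$. Uniqueness follows from completeness.

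A polygon counted by $W_p$ is cut in two by the component of the preimage of $\ell$ that starts at the marked point. The two base signs are equal, so $W_p=(\delta_\ell^2)_{p\to p}$.

An output of type $\bar x$ lies in the left or the right small triangle. Without the sign of the output, these two cases contribute $\sigma_1\delta_{2\to1}$ and $\sigma_2\delta'_{2\to1}$. The two output signs are opposite if $\sigma_1=\sigma_2$, and equal otherwise. This gives the first formula in \eqref{eq:mu}.

An output of type $x$ lies in the top or the bottom quadrant. Let $t$ and $u$ be the two counts without the sign of the output. Cutting along the vertical segment that starts at the output gives $(\delta^2)_{1\to2}=\sigma_1\sigma_2t+u$. If $x$ is even then $\mu_x=t+u$, and if $x$ is odd then $\mu_x=\sigma_1(u-t)$. This gives the second formula.
\end{proof}

We record two algebraic facts. First, the pairs of matrices satisfying (E2), now with arbitrary diagonal, are the pairs
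\[
\bigl(T^{(y_s-y_r)_+}g_{r\to s},\ T^{(y_r-y_s)_+}g_{r\to s}\bigr),\qquad \alpha_+=\max(\alpha,0).
\]
They are closed under multiplication. Indeed, $\alpha_++\beta_+-(\alpha+\beta)_+$ is non-negative, and is unchanged when $\alpha$ and $\beta$ both change sign.

Second, at a tangency (E4b) gives $((\delta^+)^2)_{q\to p}=0$. Hence $h^2=0$, $h\delta^+h=h$ and $h(\delta^+)^2h=0$, so $h\delta^+$ and $\delta^+h$ are orthogonal idempotents. Put
\[
I=(1-h\delta^+)|_{V^-}\colon V^-\to V^+,\qquad J=\pr\,(1-\delta^+h)\colon V^+\to V^-.
\]
The image of $1-\delta^+h$ has no $E_p$-component, and $1-h\delta^+$ vanishes on $E_q$. It follows that
\begin{equation}\label{eq:gauss}
\begin{gathered}
JI=1,\qquad IJ=1-h\delta^+-\delta^+h,\qquad h\delta^+I=0,\qquad J\delta^+h=0,\\
\delta^-=J\delta^+I,\qquad (\delta^-)^2=J(\delta^+)^2I .
\end{gathered}
\end{equation}

\subsection{The square of $\delta$}

\begin{lemma}\label{lem:square}
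Suppose that $b$ is $\tau$-odd, and that $\mu_{\bar x}(b)=0$ for all designated corners $x$. Let $\Xi_\ell$ be the off-diagonal part of $\delta_\ell^2\pi$. Then, over $R[\epsilon]/\epsilon^2$, the matrices of the cochain $b_x+\epsilon(-1)^{\tau(1)}\mu_x(b)$ are $\delta_\ell+\epsilon\,\Xi_\ell$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slices} it is enough to check that $\delta+\epsilon\Xi$ satisfies the slice equations. The vanishing conditions in (E0) and (E1) are preserved by squaring. At the two copies of an arc we have $\bar\pi=-\pi$, so $\bar\delta^2\bar\pi=-\sigma\delta^2\pi\sigma$. Equation (E2) is preserved by products. At a double point, \eqref{eq:mu} gives $\delta=\delta'$. Hence $\Xi=\Xi'$ and $\Xi_{1\to2}=\eta_x(-1)^{\tau(1)}\mu_x$, which is (E3).

At a tangency write $(\delta^+)^2\pi=\Xi^++\Delta$, with $\Delta$ diagonal. We have $\Xi^+_{q\to p}=0$, which gives (a). The entries of $\Xi^+$ listed in (b) vanish because those of $(\delta^+)^2$ do. Since $\delta^+$ anticommutes with $(\delta^+)^2\pi$,
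\[
(\delta^++\epsilon\Xi^+)^2=(\delta^+)^2-\epsilon(\delta^+\Delta+\Delta\delta^+).
\]
The listed entries of this matrix vanish as well, which gives (b).

The coefficient of $\epsilon$ on the right-hand side of (c) is $J\Xi^+I$, because $h\Xi^+h=0$. The map $I$ commutes with $\pi$, so \eqref{eq:gauss} gives
\[
(\delta^-)^2\pi=J\Xi^+I+J\Delta I .
\]
Here $J\Delta I=\Delta|_{V^-}$ is diagonal. The matrix $J\Xi^+I$ has zero diagonal, since by (b) it differs from $\pr\,\Xi^+|_{V^-}$ only in entries from the $p$-side to the $q$-side. Hence $\Xi^-=J\Xi^+I$, which is (c).
\end{proof}

Let $L_0,\dots,L_n$ be a transverse sequence of branes of curvature $w$, and let $b$ be the cochain \eqref{eq:total}. Let $F^n_\ell(c_n,\dots,c_1)$ be the block of $\delta_\ell$ from $L_0$ to $L_n$, and put
\[
\Phi^n_\ell(c_n,\dots,c_1)=F^n_\ell(c_n,\dots,c_1)\,\sigma^{\tau_n}.
\]
In particular $\Phi^1_\ell$ counts triangles with sides on $L_0$, $L_1$ and $\ell$, with further corners at $b_0$ and $b_1$. We define $D$ on $\Hom(V_\ell^0,V_\ell^n)$ by the same formula as on the algebraic pairing.

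\begin{proposition}\label{prop:functor}
For each brane, $\delta_\ell^2=w$ on every line. Thus $M(L)$ is a module of curvature $w$. The maps $\mu^n$ satisfy the $A_\infty$ relations. The tuple $\Phi^n=(\Phi^n_{e_B})_B$ lies in $\Mor(M(L_0),M(L_n))$, and on every line
\begin{multline}\label{eq:functor}
D\Phi^n(c_n,\dots,c_1)+\sum_{0<j<n}(-1)^{(\tau_n+\tau_j)(\tau_j+1)}\Phi^{n-j}(c_n,\dots,c_{j+1})\,\Phi^j(c_j,\dots,c_1)\\
=\sum_{0\le j<k\le n}(-1)^{\tau_j}\Phi^{n-k+j+1}\bigl(c_n,\dots,\mu^{k-j}(c_k,\dots,c_{j+1}),c_j,\dots,c_1\bigr).
\end{multline}
\end{proposition}

\begin{proof}
Designate the odd corner at each self-intersection, and the corner from $L_j$ to $L_k$, for $j<k$, at each point of $L_j\cap L_k$. The cochain $b$ is $\tau$-odd for the function equal to $\tau_j$ on $L_j$. The index of the brane never decreases at an input. So $\mu_{\bar x}(b)=0$ at intersections of different branes, and $\mu_x(b)=\mu_{\bar x}(b)=0$ at self-intersections. Thus Lemma~\ref{lem:square} applies.

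If all $c_i$ vanish, it gives $\Xi=0$. So $\delta_\ell^2$ is diagonal, and it equals $w$ by Lemma~\ref{lem:slices}. For general $c_i$, we get $\Xi=(\delta^2-w)\pi$, which anticommutes with $\delta$. Hence $(\delta+\epsilon\Xi)^2=\delta^2$. By \eqref{eq:mu}, the counts $\mu_x$ for the cochain of Lemma~\ref{lem:square} have no $\epsilon$-term. These are the $A_\infty$ relations.

The map $F^n$ has degree $\tau_n+1$. By (E1), passing to the other copy of an arc multiplies both $F^n$ and $\sigma^{\tau_n}$ by $(-1)^{\tau_n}$. So $\Phi^n$ lies in the algebraic pairing. Finally, with $F^0=\delta$, the block of Lemma~\ref{lem:square} from $L_0$ to $L_n$ is
\[
\sum_{j=0}^nF^{n-j}F^j\sigma=\sum_{j<k}(-1)^{\tau_j}F^{n-k+j+1}(\dots,\mu^{k-j}(\dots),\dots).
\]
Multiplying on the right by $\sigma^{\tau_n+1}$ gives \eqref{eq:functor}.
\end{proof}

Equation \eqref{eq:functor} says that the $\Phi^n$ form an $A_\infty$ functor to the category of modules, with differential $D$ and product $(g,f)\mapsto(-1)^{(|g|+1)|f|}gf$. Taking $\Phi=\Phi^1$ proves Theorem~\ref{thm:main}(1).

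\section{The pairings agree up to $T^\kappa$}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
There are four steps.
\begin{enumerate}[label=(\arabic*)]
\item We attach a complex $C_S$ to each slice.
\item We compare $C_S$ with the complex on the right line of $S$.
\item We recover $CF(L_0,L_1)$ from the $C_S$ and the algebraic pairing.
\item We add up the errors from step (2).
\end{enumerate}
Slice the big domains for the curve $L_0\cup L_1$, with corners designated as in Proposition~\ref{prop:functor}. Write $CF$ and $\Mor$ for the two pairings, and $\Fib(g)$ for the shifted cone of a chain map $g$. For each line, $H_\ell=\Hom(V^0_\ell,V^1_\ell)$ is a complex with differential $D$.

\medskip\noindent\textbf{(1)}
For a slice $S$ with left line $\ell$ and right line $\ell'$, define $C_S\subset H_\ell\oplus H_{\ell'}$ as follows.
\begin{itemize}
\item If $S$ is plain, take the pairs $(f,f')$ that satisfy (E2).
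\item At a double point of $L_0\cup L_1$, take the pairs with $f=f'$.
\item At a tangency of $L_0$, require that $f^-=f^+I$, and that $f^+$ and $Df^+$ have zero entries $q\to r$ for $r$ on the $p$-side.
\item At a tangency of $L_1$, require that $f^-=Jf^+$, and that $f^+$ and $Df^+$ have zero entries $s\to p$ for $s$ on the $q$-side.
\end{itemize}
Here $I$ and $J$ are those of the brane that has the tangency.

These conditions are the slice equations from $L_0$ to $L_1$. To see this, let $c\in CF$ and a family $(f_\ell)$ be homogeneous of the same degree, and consider the matrices
\begin{equation}\label{eq:linear}
\delta^0_\ell+\delta^1_\ell+f_\ell\,\sigma^{|c|+1}.
\end{equation}
The block of the square from $L_0$ to $L_1$ is $(Df_\ell)\sigma^{|c|+1}$. So \eqref{eq:linear} satisfies (E2)--(E4) for the cochain $b_0+b_1+c$ if and only if $(f_\ell,f_{\ell'})\in C_S$ for all $S$, and $f_{1\to2}=c_x$ at each $x\in L_0\cap L_1$. It satisfies (E1) if and only if $(f_{e_B})\in\Mor$. It always satisfies (E0), because the endpoints of $L_0$ lie below those of $L_1$.

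By Lemma~\ref{lem:slices}, the incoming entries are free coordinates on $C_S$, together with $f_{1\to2}$ when $S$ contains a point of $L_0\cap L_1$. Similarly, the descending entries on the $e_B$ are free coordinates on $\Mor$.

\medskip\noindent\textbf{(2)}
We claim that $C_S$ is a subcomplex, and that $T^{|S|}$ kills $\Fib(C_S\to H_{\ell'})$. Recall that $|S|=0$ unless $S$ is plain.

If $S$ is plain, $C_S$ is a subcomplex because (E2) is preserved by products. Define $\psi\colon H_{\ell'}\to C_S$ by
\[
\psi(f')=(f,\,T^{|S|}f'),\qquad f_{r\to s}=T^{|S|+y_s-y_r}f'_{r\to s}.
\]
The exponents are non-negative. Equation (E2) for $\delta^0$ and $\delta^1$ shows that $\psi$ is a chain map. Both of its compositions with the projection $C_S\to H_{\ell'}$ equal $T^{|S|}$. So $\psi$ defines the required null-homotopy.

At a double point, each brane has the same matrix on both lines, by \eqref{eq:mu}. Hence $C_S$ is a subcomplex and the projection is an isomorphism.

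At a tangency, $(\delta^+)^2=w$ implies that $IJ=1-h\delta^+-\delta^+h$ commutes with $\delta^+$. By \eqref{eq:gauss}, $I$ and $J$ then intertwine $\delta^-$ and $\delta^+$, and
\[
V^+=IV^-\oplus E_q\oplus\delta^+E_q .
\]
If the tangency is on $L_0$, put $U=\Hom(E_q,V^1)$. The map
\[
f^+\longmapsto\bigl(f^+I,\ f^+|_{E_q},\ (Df^+)|_{E_q}\bigr)
\]
is an isomorphism $H_{\ell^+}\to H_{\ell^-}\oplus U\oplus U$. It turns $D$ into $(g,u,v)\mapsto(Dg,v,0)$. It identifies $C_S$ with $H_{\ell^-}\oplus U'\oplus U'$, where $U'\subset U$ is the summand given by the strands on the $q$-side. So $C_S$ is a subcomplex, and its projections to both $H_{\ell^+}$ and $H_{\ell^-}$ are homotopy equivalences. If the tangency is on $L_1$, the same argument applies with $U=\Hom(V^0,E_p)$, the map $f^+\mapsto(Jf^+,\pr_{E_p}f^+,\pr_{E_p}Df^+)$, and the strands on the $p$-side.

\medskip\noindent\textbf{(3)}
Let $H$ be the sum of the complexes $H_{\ell_j}$ with $j\geq1$, over all big domains. Define a chain map
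\[
\rho\colon \Mor\oplus\bigoplus_S C_S\longrightarrow H .
\]
Its component on $\ell_j$ is the matrix supplied by $S_j$ minus the matrix supplied by $S_{j+1}$, where $\Mor$ plays the role of $S_{m+1}$. The kernel of $\rho$ consists of the families described in step (1). By Lemma~\ref{lem:slices}, each $c\in CF$ gives exactly one such family, namely $(\Phi^1_\ell(c))_\ell$. By \eqref{eq:functor}, this is an isomorphism of complexes $CF\cong\ker\rho$. Under it, $\Phi$ is the projection to $\Mor$.

Next we show that $\rho$ is a split surjection of modules. Each entry on a line $\ell_j$, $j\ge1$, is a coordinate for exactly one of the two neighbors of that line. So the submodule of the source on which the coordinates at $L_0\cap L_1$ vanish is identified with $H$. On this submodule, $\rho$ equals $1-K$ up to the signs of its rows, where $K$ computes outgoing entries from incoming ones. Of any two neighbors, one is a plain slice. Hence $K^2$ is divisible by a positive power of $T$, and $1-K$ is invertible.

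It follows that the inclusion $CF\to\Fib(\rho)$ is a homotopy equivalence. The projection $\Fib(\rho)\to\Mor$ is a split surjection of modules, with kernel $\bigoplus_BN_B$, where
\[
N_B=\Fib\Bigl(\bigoplus_{j=1}^mC_{S_j}\longrightarrow\bigoplus_{j=1}^mH_{\ell_j}\Bigr).
\]
Therefore $\Fib(\Phi)\simeq\bigoplus_BN_B$.

\medskip\noindent\textbf{(4)}
The map $\rho$ sends $C_{S_j}$ into the terms with indices $j$ and $j-1$. So the terms with index at most $j$ form a subcomplex of $N_B$. This filtration splits as a filtration of modules, and its quotients are $\Fib(C_{S_j}\to H_{\ell_j})$.

Suppose that $0\to X\to Y\to Z\to0$ splits as a sequence of modules, that $t$ kills $X$, and that $t'$ kills $Z$. Then $t'\cdot\mathrm{id}_Y$ factors through $X$ up to homotopy, so $tt'$ kills $Y$. By step (2), $N_B$ is therefore killed by $\prod_jT^{|S_j|}=T^{|B|}$.

In particular $T^\kappa$ kills the cone of $\Phi$. Write a null-homotopy as a $2\times2$ matrix, and let $\Psi$ be its component $\Mor\to CF$. One off-diagonal entry of the homotopy equation says that $\Psi$ is a chain map. The two diagonal entries say that $\Psi\Phi\simeq T^\kappa$ and $\Phi\Psi\simeq T^\kappa$.
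\end{proof}

\section{Examples and consequences}

\subsection{The constant is optimal}
Let $R=\Lambda_0$, let $B$ be a big domain of area $\kappa$, and fix $\kappa'<\alpha<\kappa$. We use trivial local systems of rank one and $b=0$.

\begin{example}[Two circles]
Take two embedded circles in $B$ that enclose equal areas and meet in two points, with a lens of area $\alpha$ between them. They have the same curvature. There are three bigons. The two crescents have equal areas and opposite signs, and the lens goes in the other direction. So the Floer homology is $R/T^\alpha$. Both modules are zero, and so is the algebraic pairing.
\end{example}

\begin{example}[Two disjoint arcs]
If there are at least two big domains, some arc $a$ separates $B$ from a different domain $B'$. Let $L_0$ run from $z_{B'}$ to $z_B$, crossing $a$ once. Let $L_1$ be a finger with both ends on $z_{B'}$. It runs beside $L_0$, on the side required by the order of endpoints, crosses $a$, and cuts off a bigon of area $\alpha$ in $B$. There is room for this bigon if $L_0$ stays close to $\partial B$. Then $CF(L_0,L_1)=0$. Both modules are supported on $a$, where they are $R$ and $R\xrightarrow{\pm T^\alpha}R$. So the algebraic pairing has homology $R/T^\alpha$.
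\end{example}

In each example one complex is zero and the other is not killed by $T^{\kappa'}$. This proves Theorem~\ref{thm:main}(3).

\subsection{Barcodes}
Let $R=\Lambda_0^{\kk}$, which is a valuation ring. The homology of a free complex of finite rank is $\bigoplus_iR/T^{\beta_i}$, where $\infty\ge\beta_1\ge\beta_2\ge\cdots$ and $T^\infty=0$. The $\beta_i$ are the \emph{bar lengths}. We continue the sequence by zeros.

\begin{corollary}\label{cor:bars}
The geometric and algebraic pairings have the same number of infinite bars, and their finite bar lengths satisfy $|\beta_i-\beta'_i|\le\kappa$ for all $i$.
\end{corollary}

\begin{proof}
Let $G$ and $G'$ be the two homologies. The number of bars of $G$ longer than $\alpha$ is the minimal number of generators of $T^\alpha G$. Over a valuation ring, this number does not increase under passing to quotients or to finitely generated submodules. By Theorem~\ref{thm:main}, $T^{\alpha+\kappa}G\subset\Psi(T^\alpha G')$ and $T^{\alpha+\kappa}G'\subset\Phi(T^\alpha G)$.
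\end{proof}

A parameterization with $N$ arcs has $N+\chi(\Sigma)$ big domains. Hence $\kappa\ge|\Sigma|/(N+\chi(\Sigma))$, and equality is reached by moving the arcs, with fixed ends, until all areas agree. We can increase $N$ by one by adding a vertical line as a new arc, with a new basepoint on its right. So the modules determine all bar lengths in the limit $N\to\infty$. For the pillowcase the optimal error is $|\ov P|/(N-2)$.

\subsection{Modules that come from curves}

\begin{proposition}\label{prop:real}
Let $R=\Lambda_0^{\kk}$. A module of curvature $0$ is isomorphic to $M(L)$ for a brane $L$ if and only if $\delta$ is divisible by a positive power of $T$.
\end{proposition}

\begin{proof}
The condition is necessary because polygons have positive area. Suppose that $T^\alpha$ divides $\delta$, with $\alpha>0$. The kernel of the diagonal block $\delta_a$ is a graded summand of $V_a$. Extend a homogeneous basis of it to a homogeneous basis of $V_a$, and mark one point on $a$ for each basis element. The points on each $e_B$ then have a total order $\prec$ such that $(\delta_B)_{r\to s}\neq0$ implies $r\prec s$.

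Join these points to the left edge of the rectangle by generic straight segments which arrive in the order $\prec$, from bottom to top. Orient the segments according to the grading. They fit together into a curve $L$. Choose the identification of $B$ with the rectangle so that the slices $S_2,\dots,S_m$ have total area less than $\alpha$.

Define matrices $\delta_\ell$ from right to left. Start with $\delta_B$, solve (E2) in plain slices, and keep the matrix constant at double points. A non-zero entry is divided by powers of $T$ only while it is descending, and in $S_1$ it is ascending. So all entries lie in $R$, and (E0) holds. Define $b$ by (E3). It is supported on odd corners because $\delta$ is odd.

By Lemma~\ref{lem:slices}, the $\delta_\ell$ are the polygon counts of $(L,b)$. Each of them is conjugate to $\delta_B$ over the fraction field, so it squares to zero. The same lemma now shows that all $\mu_x$ vanish, and that $W_p=0$ for $p$ on a line. Since $W_p$ is parallel along $L$ between double points, it vanishes everywhere. So $L$ is a brane with the given module.
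\end{proof}

\subsection{Forgetting the areas}

\begin{corollary}\label{cor:kot}
Let $(L_0,L_1)$ be a transverse pair of circles or arcs, with trivial local systems and $b=0$. Suppose that their lifts to the universal cover are embedded arcs or lines, and that they bound no essential immersed annulus. Then all the counts are finite, and at $T=1$ the map $\Phi$ is a homotopy equivalence over $\Z$.
\end{corollary}

\begin{proof}
Both curves are branes of curvature $0$. A bigon with a given base has a unique possible boundary in the universal cover, and hence a fixed area. So the matrices $\delta^0_\ell$ and $\delta^1_\ell$ are finite sums.

The entries of $K^N$, with $K$ as in Section~\ref{sec:proof}, count chains of $N$ pieces glued along vertical segments from $L_0$ to $L_1$, with all other vertical sides closed off by bigons. There are finitely many such segments. So a long enough chain passes twice through the same segment in the same direction. The part in between closes up to an immersed annulus. Its boundary circles cover $L_0$ and $L_1$, so it is essential, contrary to our assumption. Hence chains have bounded length, and $K$ is nilpotent.

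All maps and homotopies in Section~\ref{sec:proof} are therefore defined over the subring of finite sums in $\Lambda_0$, and we may set $T=1$.
\end{proof}

For $\Sigma=\ov P$ and curves in the position used in \cite{Kot19} to define $M(L)$, reduction modulo $2$ gives \eqref{eq:kot}.

\end{document}
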